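\documentclass[oneside,letterpaper,10pt]{amsart}
\usepackage{amssymb,times}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\mul}{\mathrm{mul}}
\newcommand{\Ker}{\mathrm{Ker}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\Ccal}{\mathcal C}
\newcommand{\iMaslov}{\mathrm i_{\textrm{Maslov}}}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[teo]{Definition}
\newtheorem{example}[teo]{Example}
\newtheorem*{defin0}{Definition}

\title[The bifurcation set of a semi-Riemannian geodesic]{Maslov Index, Twisting and the\\ Bifurcation Set of a semi-Riemannian Geodesic}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{58E10, 58E07, 53C22, 53C50, 53D12}

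\begin{document}

\begin{abstract}
We determine all the sets that occur as the set of bifurcation points along a geodesic with a given Jacobi equation, for every Lorentzian geodesic and for every non lightlike geodesic in a manifold which is real-analytic or has dimension at most four. The answer involves only the Maslov index and the multiplicities, and the conjugate points may be degenerate, accumulate or fill intervals. For smooth metrics of dimension five and index two we show that this answer is false: a fast rotation of the eigenlines of the second variation forces bifurcation even when the Maslov index vanishes.
\end{abstract}

\maketitle
\tableofcontents

%%%%%%%%%%%%%%%%
\section{Introduction}

Let $\gamma:[0,1]\to M$ be a non constant geodesic in a smooth $n$-dimensional semi-Riemannian manifold $(M,g)$. At a conjugate point, the Jacobi equation predicts geodesics that leave $\gamma(0)$ close to $\gamma$ and then return to $\gamma$. Whether such geodesics really exist is a nonlinear question, which Piccione, Portaluri and Tausk \cite{PPT} formulated as follows (see also \cite{MPW}).

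\begin{defin0}
An instant $t_0\in\left]0,1\right[$ is a \emph{bifurcation instant} for $\gamma$ if there exist geodesics $\gamma_j\ne\gamma$ and instants $t_j\to t_0$ such that
\[\gamma_j(0)=\gamma(0),\qquad \gamma_j(t_j)=\gamma(t_j),\qquad \dot\gamma_j(0)\to\dot\gamma(0).\]
The set of these instants is the \emph{bifurcation set} of $\gamma$.
\end{defin0}

The bifurcation set is closed in $\left]0,1\right[$ and it is contained in the set $\Ccal\subset\left]0,1\right[$ of conjugate instants. The main theorem of \cite{PPT}, which rests on the spectral flow criterion of Fitzpatrick, Pejsachowicz and Recht \cite{FPR}, says that there is a bifurcation instant between any two non conjugate instants at which the Maslov index has different values. Giamb\`o, Piccione and Portaluri \cite{GPP} computed the jump of the index at degenerate conjugate points of real-analytic metrics, and Musso, Pejsachowicz and Portaluri \cite{MPP} extended the theorem to perturbed geodesics. For convex Lagrangians, Lu \cite{Lu} has a finer criterion that uses both the Morse index and the nullity.

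Less is known in the opposite direction. Marchesi, Portaluri and Waterstraat \cite{MPW} gave an explicit Lorentzian geodesic with a conjugate point that does not bifurcate. For abstract functionals, Alexander and Fitzpatrick \cite{AF} proved that a path of Hessians with an isolated singular instant and zero spectral flow always belongs to a family of $C^2$ functions without bifurcation. Their functions need not come from a metric, nor be smooth. Moreover, conjugate instants need not be isolated: already in Lorentzian manifolds they can form an arbitrary compact set (Helfer \cite{Hel}, Piccione and Tausk \cite{PT}).

In this paper we ask which subsets of $\Ccal$ can be the bifurcation set once the Jacobi equation is given. The Maslov index of $\gamma\vert_{[0,t]}$ extends to a lower semicontinuous function $\mu(t)$, defined also at the conjugate instants; let $\mul(t)$ denote the multiplicity. Call a relatively closed set $B\subset\Ccal$ \emph{admissible} if
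\begin{equation}\label{eq:adm}
\mu(t)\le\mu(s)\le\mu(t)+\mul(t)
\end{equation}
whenever $s$ and $t$ lie in the same component of $\left]0,1\right[\setminus B$ and $s$ is not conjugate. The bifurcation set is always admissible (Theorem~\ref{thm:necessary}). This is the indefinite counterpart of Lu's criterion; it contains the theorem of \cite{PPT}, and it is strictly stronger. Our first main result is its converse (Theorem~\ref{thm:main}): \emph{every admissible set is the bifurcation set for some smooth conformal metric having the same $2$-jet as $g$ along $\gamma$}. We prove this for all geodesics of Lorentzian manifolds, and for all non lightlike geodesics when $g$ is real-analytic or $n\le4$. In these cases no criterion based on the Jacobi equation can improve on \eqref{eq:adm}.

Our second main result is that in general such an improvement does exist (Theorem~\ref{thm:twist}). Near a conjugate instant of multiplicity two the second variation reduces to a path $a(t)$ of symmetric $2\times2$ matrices. \emph{If $a(t)$ is indefinite and the angle of its eigenlines is not $O(\Vert a(t)\Vert^{-\epsilon})$ for some $\epsilon>0$, then bifurcation occurs.} This gives a geodesic in dimension five with a single conjugate point and zero Maslov index, which bifurcates for every smooth metric with the same Jacobi equation (Theorem~\ref{thm:example}). It also shows that the theorem of Alexander and Fitzpatrick fails for smooth functions.

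The ideas of the proofs are the following. The geodesics that end at $\gamma(t)$ form a Lagrangian submanifold of the space of initial conditions. By solving a sequence of Volterra equations we prescribe the Taylor series of this submanifold, for all $t$ at once, through a conformal change of the metric. Outside $B$ we prescribe a polynomial model which satisfies a \L ojasiewicz inequality, and on $B$ we create exact solutions by a flat correction. As to the second result, in the absence of bifurcation the rotation of the eigenlines makes the separatrices of the reduced action spiral. The action must then oscillate along a ray more often than a smooth function can.

%%%%%%%%%%%%%%%%
\section{Families of functions with a trivial branch of critical points}

This section contains the finite dimensional part of the theory. Smooth means $C^\infty$. For a smooth function of $(t,z)$, the symbol $O(d)$ means that its $z$-derivatives of order less than $d$ vanish at $z=0$; the function is \emph{flat} if it is $O(d)$ for all $d$. The index, coindex and nullity of a symmetric form are denoted by $n_-$, $n_+$ and $n_0$.

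A \emph{family} on an interval $I$ is a smooth function $f_t(u)=O(2)$ defined near $I\times\{0\}$ in $I\times\R^N$. We call $t_0\in I$ a \emph{bifurcation value} if $(t_0,0)$ is a limit of pairs $(t,u)$ with $u\ne0$ and $\nabla f_t(u)=0$.

\subsection{Two consequences of the absence of bifurcation}

\begin{prop}\label{thm:critgroups}
Let $f$ be a family on $I$ without bifurcation values, and let $H_t$ be the Hessian of $f_t$ at $0$. If $H_s$ is nondegenerate, then
\[n_-(H_t)\le n_-(H_s)\le n_-(H_t)+n_0(H_t)\quad\text{for all }t\in I.\]
\end{prop}
\begin{proof}
We use three standard facts on the critical groups of an isolated critical point \cite[Chapter~8]{MW}. They are constant along a $C^1$-continuous deformation for which the point is the only critical point in a fixed ball. They vanish in the degrees outside $[n_-,n_-+n_0]$. At a nondegenerate point, the group of degree $n_-$ is not zero. By the first fact the critical groups of $f_t$ at $0$ do not depend on $t\in I$, and the other two give the conclusion.
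\end{proof}

The next result uses smoothness in an essential way. The last step of its proof is an elementary estimate of the kind found in Yomdin's quantitative Sard theory \cite{Yom}.

\begin{prop}\label{thm:spiral}
Let $f$ be a family on $[0,\delta]$ with $N=2$, whose Hessians $a(t)$ at the origin satisfy $a(0)=0$ and $\det a(t)<0$ for $t>0$. Let $\theta(t)$, $t>0$, be a continuous determination of the angle of the positive eigenline of $a(t)$. If $0$ is not a bifurcation value, then for every $\epsilon>0$ the function $\Vert a(t)\Vert^\epsilon\,|\theta(t)|$ is bounded as $t\to0^+$.
\end{prop}
\begin{proof}
After decreasing $\delta$, there is a closed disc $D=\{|u|\le\rho\}$ in which $0$ is the only critical point of each $f_t$. Choose $b>0$ such that $|\nabla f_t|\ge4b/\rho$ for $\rho/2\le|u|\le\rho$ and all $t$. Decreasing $\delta$ again, we have $|f_t-f_{t'}|<b/3$ on $D$ for all $t,t'\in[0,\delta]$. Constants $C$ below do not depend on $t$.

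For $t>0$ the origin is a saddle of the vector field $\nabla f_t$. Let $\Gamma_t^+$ be the separatrix which leaves $0$ in the direction $\theta(t)$ and along which $f_t$ increases, and let $\Gamma_t^-$ be one of the separatrices along which $f_t$ decreases from $0$. Since there are no other critical points, both reach $\partial D$. We stop $\Gamma^-_t$ at its first point on $\partial D$. Along a trajectory that crosses the annulus $\rho/2\le|u|\le\rho$, the function $f_t$ changes by at least $2b$. Hence $\Gamma_t^+$ reaches the level $b$ at an interior point $e(t)$ of $D$, and we stop it there.

A loop in $D\setminus\Gamma_t^-$ has the same winding number about $0$ as about the endpoint of $\Gamma^-_t$ on $\partial D$, namely zero. So the polar angle has a continuous determination $\alpha_t$ on $D\setminus\Gamma_t^-$.

\smallskip\noindent\emph{Step 1: the separatrix winds.}
Let $\Delta(t)$ be the increment of the polar angle along $\Gamma_t^+$. Unstable manifolds depend $C^1$-continuously on parameters, and $\Gamma_t^+$ is transversal to the level $b$. Thus $e(t)$ and $\Delta(t)$ are continuous for $t>0$, and $\theta(t)+\Delta(t)$ is a continuous determination of the polar angle of $e(t)$. Now $e(t)$ lies in the compact set $\{f_\delta\ge b/2\}\cap D$. This set is disjoint from $\Gamma_\delta^-$, so $\alpha_\delta$ is bounded on it. Therefore
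\begin{equation}\label{eq:wind}
|\theta(t)+\Delta(t)|\le C.
\end{equation}
The same argument applies to $-f$, with $\theta+\pi/2$ in place of $\theta$. So, given a small $t>0$, we may assume from now on that the positive eigenvalue of $a(t)$ is $\lambda=\Vert a(t)\Vert$.

\smallskip\noindent\emph{Step 2: it winds at a definite height.}
Take orthonormal coordinates $u=(x,y)$ with the $x$-axis in the direction $\theta(t)$. Then $\nabla f_t=(\lambda x,-\lambda'y)+E$, with $\lambda'>0$ and $|E|\le M|u|^2$ for some $M>0$ independent of $t$. Set $x_1=\lambda/(8M)$. For small $t$ the sector $|y|\le x\le x_1$ is contained in $D\cap\{f_t<b\}$, and $|E|\le\lambda x/4$ on it. In the sector the gradient flow satisfies $\dot x\ge3\lambda x/4$, and on its two sides the derivative of $|y|$ is at most $\lambda x/4$. So $\Gamma_t^+$ remains in the sector until $x=x_1$. Since the derivative of $f_t$ along the flow is at least $\dot x^2$, at that point
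\[f_t\ge\int_0^{x_1}\tfrac34\lambda x\,\dd x=\frac{3\lambda^3}{512M^2}=:\ell.\]
On the remaining part of $\Gamma_t^+$ we have $f_t\ge\ell$, and by \eqref{eq:wind} the function $\alpha_t$ covers there an interval of length at least $|\theta(t)|-C$.

\smallskip\noindent\emph{Step 3: counting oscillations.}
Fix a radius of $D$. By Step 2 it contains $\nu\ge|\theta(t)|/2\pi-C$ points where $f_t\ge\ell$ and where $\alpha_t$ takes pairwise distinct values. The segment between two of them must meet $\Gamma_t^-$, on which $f_t\le0$. We obtain $2\nu-1$ ordered points of the radius at which, alternately, $f_t\ge\ell$ and $f_t\le0$.

Fix $k\ge1$, and let $M_k>0$ bound the $k$-th derivatives of all the $f_t$ on $D$. The segment spanned by $k+1$ consecutive points contains $k$ zeros of $f_t-\ell/2$. If it has length $l$, the error formula for polynomial interpolation gives $|f_t-\ell/2|\le M_kl^k$ on it, whence $l\ge(\ell/2M_k)^{1/k}$. There are $\lfloor(2\nu-2)/k\rfloor$ such segments with disjoint interiors, of total length at most $\rho$. It follows that $|\theta(t)|\le C_k\lambda^{-3/k}$ for small $t$, and $k$ is arbitrary.
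\end{proof}

\subsection{Models without bifurcation}
A smooth path of $N\times N$ matrices is \emph{tame} at $t_0$ if its Taylor series at $t_0$ has rank at least $N-1$, i.e., if some minor of order $N-1$ does not vanish to infinite order at $t_0$.

\begin{lem}\label{thm:diag}
Let $A(t)$ be symmetric and tame at $t_0$. Near $t_0$ there is a smooth invertible $P(t)$ with $P^*AP=\diag(a_1,\ldots,a_N)$, where $a_1,\ldots,a_{N-1}$ have no zero $t\ne t_0$. If $n_0(A(t_0))=1$, they do not vanish at $t_0$ either.
\end{lem}
\begin{proof}
If $N\ge2$, then $A=(t-t_0)^kA_1$ for some $k\ge0$, with $A_1$ smooth and $A_1(t_0)\ne0$. After a constant change of basis the first diagonal entry of $A_1(t_0)$ is not zero, and we split it off by completing the square. The remaining block is tame, and we repeat the procedure. If $n_0(A(t_0))=1$, then $k=0$ at each step.
\end{proof}

In particular, the instants with $n_0(A(t))\ge2$ are isolated along a tame path. The following inequality excludes bifurcation at $t_0$ for a family $S$:
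\begin{equation}\label{eq:Loj}
|\nabla S_t(q)|\ge c\,|q|^5\quad\text{for some $c>0$ and all $(t,q)$ near $(t_0,0)$.}
\end{equation}
It is preserved when a term $O(7)$ is added to $S$.

Let $m$ be an integer such that
\begin{equation}\label{eq:mloc}
n_-(A(t))\le m\le n_-(A(t))+n_0(A(t))\quad\text{for all $t$ near $t_0$.}
\end{equation}
We say that a family $h=O(4)$ \emph{has the right sign} at an instant $t$ with $n_0(A(t))=1$ if the quartic part of $h_t$, evaluated on $\Ker A(t)\setminus\{0\}$, is positive when $n_-(A(t))=m$ and negative when $n_-(A(t))=m-1$. The term $x^3y+xy^3$ in the next proof is the one used in the example of \cite{MPW}.

\begin{prop}\label{thm:model}
Let $A$ be symmetric and tame at $t_0$, assume \eqref{eq:mloc}, and write $S_t(q)=\frac12\langle A(t)q,q\rangle+h_t(q)$.
\begin{itemize}
\item[(a)] There is $h=O(4)$ such that $S$ satisfies \eqref{eq:Loj} and $h$ has the right sign at every $t$ near $t_0$ with $n_0(A(t))=1$.
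\item[(b)] If $n_0(A(t_0))=1$, then \eqref{eq:Loj} holds for every $h=O(4)$ that has the right sign at $t_0$.
\end{itemize}
\end{prop}
\begin{proof}
We may assume that $t_0=0$ and that $A$ is diagonal as in Lemma~\ref{thm:diag}.

(a) Consider one side $\pm t>0$ of the origin. For $i<N$ let $\sigma_i^\pm$ be the sign of $a_i$ on this side, and suppose that $e$ of these signs are negative. By \eqref{eq:mloc}, either $m=e$ and $a_N\ge0$ on the whole side, or $m=e+1$ and $a_N\le0$ on the whole side. Set $\sigma_N^\pm=1$ in the first case and $\sigma_N^\pm=-1$ in the second. Then on each side $\sigma_i^\pm a_i\ge0$ for all $i$, and exactly $m$ signs are negative. Hence there are as many indices with $(\sigma_i^-,\sigma_i^+)=(-1,1)$ as with $(\sigma_i^-,\sigma_i^+)=(1,-1)$, and we match them in pairs. Let $h$ be the sum of the following terms:
\begin{itemize}
\item $\sigma_iq_i^4/4$, for each index with $\sigma_i^-=\sigma_i^+=\sigma_i$;
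\item $x^3y+xy^3+t(x^4-y^4)/4$, for each pair, where $x$ is the variable of type $(-1,1)$ and $y$ the variable of type $(1,-1)$.
\end{itemize}
If $n_0(A(t))=1$, then the kernel is the last axis, and $h_t$ has there the sign $\sigma_N^\pm$ of the side containing $t$. (If this happens at $t=0$ there are no pairs, because both entries of a pair vanish at $0$.) This sign is positive exactly when $n_-(A(t))=m$, as required.

Since $S$ is a sum of blocks in separate variables, it suffices to prove \eqref{eq:Loj} for each block. For an unpaired index, $|a_iq_i+\sigma_iq_i^3|\ge|q_i|^3$. For a pair, with diagonal entries $a$ and $b$, the partial derivatives are
\[S_x=\alpha x+y(3x^2+y^2),\qquad S_y=\beta y+x(x^2+3y^2),\]
where $\alpha=a+tx^2$ and $\beta=b-ty^2$. We have $\alpha\beta\le0$, so one of $\alpha xy$ and $\beta xy$ is non negative; by symmetry, say the first. Then the two terms of $S_x$ do not have opposite signs. With $r^2=x^2+y^2\le1$ and $|\beta|\le1$ we get
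\[|S_x|\ge|y|r^2,\qquad |S_y|\ge|x|r^2-|y|.\]
Hence $r^5\le(|x|+|y|)r^4\le2|S_x|+|S_y|$.

(b) Write $q=(z,y)$ with $y=q_N$, and let $\sigma$ be the sign of the quartic part of $h_0$ on the last axis. By \eqref{eq:mloc}, $\sigma a_N\ge0$ near $0$. For $\delta>0$ small and $|z|\le\delta|y|$ we thus have $\sigma y\,\partial_yS\ge\sigma y\,\partial_yh\ge cy^4$ near $(0,0)$. For $|z|\ge\delta|y|$ we have $|\nabla_zS|\ge c|q|$, because $a_i(0)\ne0$ for $i<N$.
\end{proof}

We will also need a cut-off function.

\begin{lem}\label{thm:cutoff}
Given finitely many smooth functions $u_i$ on an open set $U\subset\R$, there is a smooth $\zeta:U\to\left]0,+\infty\right[$ such that $\zeta$ and all the $\zeta u_i$, extended by zero, are smooth on $\R$.
\end{lem}
\begin{proof}
Take a locally finite partition of unity $(\chi_j)$ on $U$ with compact supports. Set $\zeta=\sum\epsilon_j\chi_j$, with $\epsilon_j>0$ so small that $\epsilon_j\chi_j$ and all the $\epsilon_j\chi_ju_i$ have $C^j$-norm less than $2^{-j}$.
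\end{proof}

%%%%%%%%%%%%%%%%
\section{On the Maslov index and on generating functions}

In this section we write the geodesic problem in coordinates, and we attach to it the families to which the previous results will be applied.

\subsection{Geodesics as solutions of a Lagrangian system}\label{sub:systems}
A \emph{system} is a smooth Lagrangian, defined for $t\in[0,1]$ and $x,v\in\R^N$ small, of the form
\begin{equation}\label{eq:system}
L(t,x,v)=\tfrac12\langle\eta v,v\rangle+\tfrac12\langle\eta R(t)x,x\rangle+O(3),
\end{equation}
where $\eta$ and $\eta R(t)$ are symmetric and $\eta$ is invertible. Its Jacobi equation is $J''=RJ$. An instant $t_0$ is a bifurcation instant of $L$ if there are non zero solutions $x_j$ of the Euler--Lagrange equation, tending to $0$ in $C^1$, with $x_j(0)=x_j(t_j)=0$ and $t_j\to t_0$.

Use a parallel frame along $\gamma$, and set $c(t)=\exp_{\gamma(t)}x(t)$ and $\kappa=g(\dot\gamma,\dot\gamma)$. The second variation formula gives
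\[g(\dot c,\dot c)=\kappa+2g(\dot\gamma,x')+g(x',x')+g\big(R(\dot\gamma,x)\dot\gamma,x\big)+O(3).\]
Discarding from $\frac12g(\dot c,\dot c)$ the constant and the total derivative $g(\dot\gamma,x')$, we obtain the \emph{full system} of $\gamma$, with $N=n$. Its solutions are the geodesics near $\gamma$.

If $\kappa\ne0$ we may instead take $x$ orthogonal to $\dot\gamma$ and
\begin{equation}\label{eq:reduced}
L=\kappa\sqrt{g(\dot c,\dot c)/\kappa}-\kappa.
\end{equation}
This is the \emph{reduced system}, with $N=n-1$. Its solutions are the geodesics near $\gamma$, parameterized by the coordinate $t$ of the tube $(t,x)\mapsto\exp_{\gamma(t)}x$. A solution with $x(0)=x(t_j)=0$ becomes a geodesic from $\gamma(0)$ to $\gamma(t_j)$ after an affine reparameterization on $[0,t_j]$, and conversely. So the bifurcation instants of either system are those of $\gamma$. The full Jacobi equation is the direct sum of the reduced one and of the scalar equation $J''=0$.

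\subsection{The index function}
Fix a system, and let $p=\partial_vL$. Denote by $\Psi_t$ the Hamiltonian flow from time $0$ to time $t$, and by $\Phi_t$ its differential at the origin. Set
\[L_0=\{x=0\},\qquad \Lambda_t=\Psi_t^{-1}(L_0),\qquad \xi(t)=\Phi_t^{-1}(L_0).\]
Thus $\Lambda_t$ is a germ of Lagrangian submanifold, and its tangent space $\xi(t)$ consists of the pairs $(J(0),\eta J'(0))$, where $J$ is a Jacobi field with $J(t)=0$. The multiplicity is $\mul(t)=\dim(\xi(t)\cap L_0)$.

For a symmetric matrix $C$, the functions $x$ and $q=p-Cx$ are canonical coordinates. We say that they form a \emph{chart} on an interval if there
\[\xi(t)=\{x=A(t)q\};\]
then $A(t)$ is symmetric and $n_0(A(t))=\mul(t)$. Every instant has a neighborhood with a chart: take for $C$ a generic multiple of the identity.

Choose $k$ so large that no non zero Jacobi field vanishes at two instants at distance at most $1/k$. For $t\in\left]0,1\right]$, consider the small continuous curves on $[0,t]$ that vanish at both ends and solve the Euler--Lagrange equation between the nodes $it/k$. They are parameterized by their values at the interior nodes, and their action is a family $F_t$ on $\R^{N(k-1)}$. The bifurcation values of $F$ in $\left]0,1\right[$ are the bifurcation instants of $L$. The Hessian $\beta_t$ of $F_t$ at $0$ is the restriction of the index form
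\[I_t(X,X)=\int_0^t\big[\langle\eta X',X'\rangle+\langle\eta RX,X\rangle\big]\,\dd\tau\]
to the broken Jacobi fields that vanish at both ends, and $n_0(\beta_t)=\mul(t)$. We define
\[\mu(t)=n_-(\beta_t)-n_-(\beta_s),\qquad\text{$s>0$ small.}\]

\begin{lem}\label{thm:mu}
On the interval of a chart, $\mu(t)-n_-(A(t))$ is constant. The function $\mu$ does not depend on $k$, and it is the same for the two systems of a geodesic. If $t$ is not conjugate, then $\mu(t)=\iMaslov(\gamma\vert_{[0,t]})$.
\end{lem}
\begin{proof}
On the space of broken Jacobi fields with $X(t)=0$ and $X(0)$ arbitrary, consider the form $Q_t(X,X)=I_t(X,X)+\langle CX(0),X(0)\rangle$. Its restriction to $W=\{X(0)=0\}$ is $\beta_t$. The $Q_t$-orthogonal space $W^\perp$ consists of the unbroken Jacobi fields $J$ with $J(t)=0$. For such a field, $Q_t(J,X)=-\langle q,X(0)\rangle$, where $q=\eta J'(0)-CJ(0)$. Since $q$ determines $J$, the form $Q_t$ is nondegenerate, and so its index is constant. Moreover, $Q_t\vert_{W^\perp}$ is represented by $-A(t)$, and $W\cap W^\perp\cong\Ker A(t)$. The identity
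\[n_-(Q_t)=n_-(Q_t\vert_W)+n_-(Q_t\vert_{W^\perp})+\dim(W\cap W^\perp)\]
now reads $n_-(Q_t)=n_-(\beta_t)+N-n_-(A(t))$. This proves the first statement, and the independence of $k$ follows. The tangential equation $J''=0$ adds to $\beta_t$ a nondegenerate summand, which does not affect $\mu$.

Finally, the space of $H^1$ fields vanishing at $0$ and $t$ is the $I_t$-orthogonal sum of the broken Jacobi fields and of the fields that vanish at all the nodes. On the second summand $I_t$ is nondegenerate for every $t$. So the spectral flow of the index forms, from a small instant up to a non conjugate $t$, is $-\mu(t)$. By \cite[Proposition~5.4]{PPT}, this spectral flow equals $-\iMaslov(\gamma\vert_{[0,t]})$.
\end{proof}

\subsection{Generating functions}
In a chart we have $\Lambda_t=\{x=\nabla S_t(q)\}$ for a unique family
\[S_t(q)=\tfrac12\langle A(t)q,q\rangle+h_t(q),\qquad h=O(3).\]
The bifurcation values of $S$ are the bifurcation instants of $L$. There is also a description that is global in $t$. Since $\Phi_t(\Lambda_t)$ is tangent to $L_0$, we can write
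\[\Phi_t(\Lambda_t)=\{x=\nabla\varphi_t(p)\}\]
for a unique family $\varphi=O(3)$ on $[0,1]$, which we call the \emph{deviation} of $L$.

More generally, in a chart the relation $\Phi_t\{x=\nabla S_t(q)\}=\{x=\nabla\varphi_t(p)\}$ is a bijection between arbitrary germs of families $h=O(3)$ and $\varphi=O(3)$. Define the isomorphism $T_t$ by $\Phi_t(A(t)q,q)=(0,T_tq)$. The symplectic map $(x,q)\mapsto\Phi_t(x+A(t)q,q)$ preserves $\{x=0\}$, so it has the form $(x,q)\mapsto\big((T_t^*)^{-1}x,T_tq+E_tx\big)$. The relation therefore becomes
\[\nabla h_t(q)=T_t^*\,\nabla\varphi_t\big(T_tq+E_t\nabla h_t(q)\big).\]
From this we read off the following properties.
\begin{itemize}
\item[(G1)] The Taylor polynomials of degree $d$ of $h_t$ and of $\varphi_t$ determine each other.
\item[(G2)] $\varphi=O(d)$ if and only if $h=O(d)$, and then $h_t(q)=\varphi_t(T_tq)+O(d+1)$.
\item[(G3)] For $\zeta(t)>0$, the family $\zeta^{-2}\varphi_t(\zeta p)$ corresponds to $\zeta^{-2}h_t(\zeta q)$.
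\end{itemize}
The space
\[K(t)=T_t\big(\Ker A(t)\big)=\big\{\eta J'(t):J\text{ Jacobi field},\ J(0)=J(t)=0\big\}\]
does not depend on the chart.

\subsection{Tame geodesics}
Let $Y$ be the matrix solution of the Jacobi equation with $Y(0)=0$ and $Y'(0)=\eta^{-1}$. We call $\gamma$ \emph{tame} if $Y$ is tame at every instant of $\left]0,1\right[$; it does not matter which of the two systems is used. The constancy of the Wronskian gives $A(t)=-Y(t)^*T_t$, so this is equivalent to the tameness of $A$ in the charts.

\begin{lem}\label{thm:tame}
The geodesic $\gamma$ is tame if $g$ is real-analytic, or if $g$ is Lorentzian, or if $n\le4$ and $\gamma$ is not lightlike.
\end{lem}
\begin{proof}
In the first case $\det Y$ is analytic, and it is not zero for small $t>0$.

In the other two cases every totally isotropic subspace of $\dot\gamma^\perp$ has dimension at most one. Fix a chart of the full system and a vector $q$. Let $J_t$ be the Jacobi field with $J_t(t)=0$ whose initial data have coordinates $(A(t)q,q)$. The Jacobi field $\partial_tJ_t$ has initial coordinates $(A'(t)q,0)$, and its value at $t$ is $-J_t'(t)$. Comparing its Wronskian with $J_t$ at $0$ and at $t$, we get
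\[\langle A'(t)q,q\rangle=-g\big(J_t'(t),J_t'(t)\big).\]
If $q\in\Ker A(t_0)$, then $J_{t_0}$ vanishes twice, hence it is orthogonal to $\dot\gamma$. So $A'(t_0)$ is nondegenerate on a subspace $V$ of codimension at most one in $\Ker A(t_0)$. The restriction of $A(t)$ to $V\oplus(\Ker A(t_0))^\perp$ has a determinant that vanishes at $t_0$ to order exactly $\dim V$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{Conformal changes of the metric}\label{sec:conformal}

In this section $\gamma$ is injective and not lightlike, and $L$ is its reduced system. Let $w(t,x)=O(3)$ be a smooth function on the tube. After extending $w$ and multiplying it by a cut-off function equal to $1$ near $\gamma$, we obtain a metric $e^{2w/\kappa}g$ on $M$ with the same $2$-jet as $g$ along $\gamma$. In the same tube coordinates, the Lagrangian \eqref{eq:reduced} of this metric is
\[L^w=e^{w/\kappa}(L+\kappa)-\kappa.\]
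It is a system with the same Jacobi equation as $L$, and its bifurcation instants are those of $\gamma$ in the new metric. We fix $\varepsilon\in\left]0,1\right[$ such that there are no conjugate instants in $\left]0,\varepsilon\right]$.

\subsection{Prescribing the deviation}
Changing the jet of a Poincar\'e map by a perturbation of the metric is an idea that goes back to Klingenberg and Takens \cite{KT}. Here we have to control all the final instants simultaneously.

\begin{prop}\label{thm:prescribe}
For every family $\psi=O(3)$ on $[0,1]$ there is $w=O(3)$ such that the deviation of $L^w$ differs from $\psi$ by a flat function on $[\varepsilon,1]$.
\end{prop}
\begin{proof}
Let $\tau\mapsto Z(\tau,t)p$ be the Jacobi field $J$ with $J(t)=0$ and $\eta J'(t)=p$. Consider two systems related by $\tilde L=L+W(t,x)+O(d+1)$, where $W$ is a homogeneous polynomial in $x$ of degree $d\ge3$. We claim that their deviations satisfy
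\begin{equation}\label{eq:vardev}
\tilde\varphi_t(p)=\varphi_t(p)+\int_0^tW\big(\tau,Z(\tau,t)p\big)\,\dd\tau+O(d+1).
\end{equation}
Indeed, the Hamiltonians satisfy $\tilde H=H-W+O(d+1)$. Hence $\Theta_t=\Psi_t^{-1}\circ\tilde\Psi_t$ is the flow of the Hamiltonian $-W(t,\pi\Phi_tz)+O(d+1)$, where $\pi(x,p)=x$. It follows that
\[\Phi_t\Theta_t^{-1}\Phi_t^{-1}(z)=z+(\partial_pG_t,-\partial_xG_t)(z)+O(d),\qquad
G_t(z)=\int_0^tW\big(\tau,\pi\Phi_\tau\Phi_t^{-1}z\big)\,\dd\tau.\]
This map carries $\Phi_t(\Lambda_t)$ to $\Phi_t(\tilde\Lambda_t)$. Applying it to the points $(\nabla\varphi_t(p),p)$ and using $\nabla\varphi_t=O(2)$, we get $\nabla\tilde\varphi_t(p)=\nabla\varphi_t(p)+\partial_pG_t(0,p)+O(d)$, which is \eqref{eq:vardev}.

Next, let $\delta(t)$ be a smooth path in the finite dimensional space $\mathcal P_d$ of homogeneous polynomials of degree $d$, vanishing near $t=0$. We show that the integral in \eqref{eq:vardev} equals $\delta(t)$ for a suitable $W$. We have $Z(\tau,t)=(\tau-t)V(\tau,t)$, with $V$ smooth and $V(t,t)=\eta^{-1}$. So the equation to be solved is
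\[\int_0^t(\tau-t)^d\,\mathcal M(\tau,t)W(\tau)\,\dd\tau=\delta(t),\]
where $\mathcal M(\tau,t)$ is the endomorphism of $\mathcal P_d$ given by composition with $V(\tau,t)$. Both sides vanish at $t=0$ together with their first $d$ derivatives. Differentiating $d+1$ times, we get the equivalent equation
\[(-1)^dd!\,\mathcal M(t,t)W(t)+\int_0^t\mathcal N(\tau,t)W(\tau)\,\dd\tau=\delta^{(d+1)}(t),\]
with $\mathcal N$ smooth. Since $\mathcal M(t,t)$ is invertible, this is a Volterra equation of the second kind, and it has a smooth solution on $[0,1]$.

We now argue by induction, starting from $w_2=0$. Suppose that the deviation $\varphi$ of $L^{w_{d-1}}$ satisfies $\psi-\varphi=O(d)$ on $[\varepsilon,1]$. Let $\delta$ be the part of degree $d$ of $\psi-\varphi$, multiplied by a function of $t$ that equals $1$ on $[\varepsilon,1]$ and $0$ near $0$. Take $W$ as above and set $w_d=w_{d-1}+W$. Then $L^{w_d}=L^{w_{d-1}}+W+O(d+1)$, so by \eqref{eq:vardev} the new deviation is $\psi+O(d+1)$ on $[\varepsilon,1]$. By Borel's lemma there is a smooth $w$ with $w-w_d=O(d+1)$ for all $d$. Formula \eqref{eq:vardev}, with $W=0$, shows that $w$ has the required property.
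\end{proof}

\subsection{Creating bifurcation by a flat perturbation}
The next proof repeats, at infinitely many scales, the familiar device of turning an approximate geodesic into a geodesic by a conformal factor (see for instance \cite{Rad}).

\begin{prop}\label{thm:create}
Let $B\subset\Ccal$, and assume that the deviation $\varphi_t$ of $L^w$ is flat at $p=0$ for every $t\in B$. Then there is a flat function $u(t,x)$ such that every point of $B$ is a bifurcation instant of $L^{w+u}$.
\end{prop}
\begin{proof}
We may assume $B\ne\emptyset$. Choose $t_j\in B$ so that every point of $B$ is the limit of a subsequence, and choose unit vectors $z_j\in\xi(t_j)\cap L_0$. Let $J_j$ be the Jacobi field with initial data $z_j$. By the choice of $\varepsilon$, there are constants $0<c_1<c_2$ such that $2c_1\le|J_j|\le c_2/2$ on $[\varepsilon/2,\varepsilon]$ for all $j$. Set $r_j=(c_1/4c_2)^j$. We consider only large $j$, and we call a sequence \emph{negligible} if it is bounded by a constant times $r_j^k$ for every $k$.

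Write $\Phi_{t_j}z_j=(0,p_j)$. The point $\Phi_{t_j}^{-1}\big(\nabla\varphi_{t_j}(r_jp_j),r_jp_j\big)$ belongs to $\Lambda_{t_j}$. Its distance from $r_jz_j$ is negligible, by flatness and because the derivatives of $\varphi_t$ are bounded uniformly in $t$. Let $x_j^0$ and $x_j^1$ be the solutions of $L^w$ with initial data $r_jz_j$ and this point, respectively. Then $x_j^0(0)=0$, $x_j^1(t_j)=0$, and $x_j^1-x_j^0$ is negligible in every $C^k$-norm.

Let $\chi$ be a smooth function that equals $0$ near $[0,\varepsilon/2]$ and $1$ near $[\varepsilon,1]$, and set $x_j=(1-\chi)x_j^0+\chi x_j^1$. Then $x_j(0)=x_j(t_j)=0$. Since $x_j-r_jJ_j$ is of order $r_j^2$, we have
\begin{equation}\label{eq:shell}
c_1r_j\le|x_j|\le c_2r_j\quad\text{on }[\varepsilon/2,\varepsilon].
\end{equation}
The Euler--Lagrange expression $e_j=\frac{\dd}{\dd t}\partial_vL^w-\partial_xL^w$ along $x_j$ is supported in $\left]\varepsilon/2,\varepsilon\right[$, and it is negligible in every $C^k$-norm.

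If a function $u$ vanishes along $x_j$, then the Euler--Lagrange expression of $L^{w+u}$ along $x_j$ is $e_j-\kappa^{-1}(L^w+\kappa)\nabla_xu$. Accordingly, set $b_j=\kappa e_j/(L^w+\kappa)$, evaluated along $x_j$, and
\[u_j(t,x)=\varrho(x/r_j)\,\big\langle b_j(t),x-x_j(t)\big\rangle.\]
Here $\varrho$ is smooth, equal to $1$ near $\{c_1\le|x|\le c_2\}$ and supported in $\{c_1/2<|x|<2c_2\}$. The $u_j$ are negligible in every $C^k$-norm, so $u=\sum u_j$ is smooth and flat. Their supports lie in disjoint shells, and by \eqref{eq:shell} we have $u=u_j$ near the graph of $x_j$. Hence each $x_j$ is a non zero solution of $L^{w+u}$, and $x_j\to0$.
\end{proof}

%%%%%%%%%%%%%%%%
\section{The geometrical bifurcation problem}

\subsection{The possible bifurcation sets}
Recall that admissible sets were defined by \eqref{eq:adm}. The notion depends only on the Jacobi equation.

\begin{teo}\label{thm:necessary}
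The bifurcation set of every semi-Riemannian geodesic is admissible.
\end{teo}
\begin{proof}
The set is closed by its definition, and it is contained in $\Ccal$ by the implicit function theorem. On each component of its complement, apply Proposition~\ref{thm:critgroups} to the family $F$ of the full system.
\end{proof}

If $t$ is not conjugate either, \eqref{eq:adm} says that the Maslov indices at $s$ and $t$ are equal, and we recover \cite[Corollary~5.5]{PPT}. We now come to the converse. The assumption that $\gamma$ be injective is harmless, since one can always pull $g$ back to a tube around $\gamma$.

\begin{teo}\label{thm:main}
Let $\gamma:[0,1]\to M$ be an injective geodesic. Assume that $g$ is Lorentzian, or that $\gamma$ is tame and not lightlike; the latter holds for all non lightlike geodesics if $g$ is real-analytic or if $n\le4$. For a set $B\subset\left]0,1\right[$ the following are equivalent:
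\begin{itemize}
\item[(a)] $B$ is admissible;
\item[(b)] $B$ is the bifurcation set of $\gamma$ for some smooth metric $\tilde g$ that has the same $2$-jet as $g$ at every point of $\gamma$.
\end{itemize}
The metric $\tilde g$ can be chosen conformal to $g$, and equal to $g$ outside any given neighborhood of $\gamma$.
\end{teo}
\begin{proof}
Theorem~\ref{thm:necessary} shows that (b) implies (a). Assume (a).

If $g$ is Lorentzian and $\gamma$ is lightlike, then the conjugate instants are isolated and the Maslov index jumps at each of them \cite[Theorem~4.4 and proof of Corollary~5.6]{PPT}. So $\Ccal$ is the only admissible set, and we can take $\tilde g=g$. By Lemma~\ref{thm:tame} we may therefore assume that $\gamma$ is tame and not lightlike, and we use the reduced system.

Call a family $\varphi=O(3)$ \emph{isolating} at $t_0$ if, in some chart around $t_0$, the corresponding family $S$ satisfies \eqref{eq:Loj}. By (G1), this depends only on the Taylor polynomials of degree $6$ of the $\varphi_t$, for $t$ near $t_0$. On each component $I$ of $U=\left]0,1\right[\setminus B$ we are going to construct a family $\varphi=O(3)$ of polynomials of degree at most $6$ which is isolating at every point of $I$.

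\smallskip\noindent\emph{Case 1: $I$ contains a non conjugate instant $s$.}
Consider the following condition on a family $\varphi=O(4)$:
\begin{itemize}
\item[(Q)] whenever $\mul(t)=1$, the quartic part of $\varphi_t$ on $K(t)\setminus\{0\}$ is positive if $\mu(t)=\mu(s)$ and negative if $\mu(t)=\mu(s)-1$.
\end{itemize}
Given $t_0\in I$, choose a chart around $t_0$. By \eqref{eq:adm} and Lemma~\ref{thm:mu}, the inequalities \eqref{eq:mloc} hold with $m=\mu(s)-\mu(t_0)+n_-(A(t_0))$. By (G2), condition (Q) means precisely that the corresponding $h$ has the right sign.

Take $h$ from Proposition~\ref{thm:model}(a), and let $\varphi^{t_0}$ be the Taylor polynomial of degree $6$ of the corresponding family. Then $\varphi^{t_0}=O(4)$ is isolating at $t_0$, and it satisfies (Q) on an open interval $I_{t_0}\subset I$ around $t_0$. By Lemma~\ref{thm:diag} we may assume that $\mul\le1$ on $I_{t_0}\setminus\{t_0\}$.

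Let $\varphi$ be obtained by gluing the $\varphi^{t_0}$ with a locally finite partition of unity on $I$ subordinate to these intervals. Then $\varphi=O(4)$, and $\varphi$ satisfies (Q) because this condition is convex. An instant $t$ with $\mul(t)\ge2$ belongs to no interval other than $I_t$, so $\varphi=\varphi^t$ near $t$, and $\varphi$ is isolating there. At the instants of multiplicity one, $\varphi$ is isolating by Proposition~\ref{thm:model}(b). At the non conjugate instants every family is isolating.

\smallskip\noindent\emph{Case 2: $I\subset\Ccal$.}
In Lemma~\ref{thm:diag} we now have $a_N\equiv0$. So $T_tP(t)$ maps the last axis to a line contained in $K(t)$ and depending smoothly on $t$. This line equals $K(t)$ except at isolated instants, hence the lines defined locally agree on overlaps. They form a line bundle over the interval $I$; let $k(t)$ be a smooth unit section of it, and set
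\[\varphi_t(p)=\langle k(t),p\rangle\,|p|^2.\]
The derivative of $\varphi_t$ in the direction $k(t)$ is at least $|p|^2$. In a chart, $T_t^{-1}k(t)\in\Ker A(t)$, and (G2) gives
\[\big\langle\nabla S_t(q),T_t^{-1}k(t)\big\rangle\ge|T_tq|^2-C|q|^3\]
locally uniformly in $t$. So $\varphi$ is isolating at every point of $I$.

\smallskip\noindent\emph{Conclusion.}
We have defined $\varphi$ on all of $U$. Apply Lemma~\ref{thm:cutoff} to its coefficients, and set
\[\psi_t(p)=\zeta(t)^{-2}\varphi_t\big(\zeta(t)p\big)\quad\text{for }t\in U,\qquad\psi_t=0\quad\text{for }t\in[0,1]\setminus U.\]
A coefficient of degree $d\ge3$ has been multiplied by $\zeta^{d-2}$, so $\psi$ is smooth on $[0,1]$. By (G3), it is isolating at every point of $U$.

Take $w$ from Proposition~\ref{thm:prescribe}. Since $B\subset\Ccal\subset\left]\varepsilon,1\right[$, the deviation of $L^w$ is flat at each $t\in B$. Take $u$ from Proposition~\ref{thm:create} and set $\tilde g=e^{2(w+u)/\kappa}g$. Every point of $B$ is then a bifurcation instant for $\tilde g$. As $u$ is flat, \eqref{eq:vardev} shows that the deviation of $L^{w+u}$ still differs from $\psi$ by a flat function on $[\varepsilon,1]$. It is therefore isolating at each point of $U\cap\Ccal$, and there is no bifurcation instant in $U$.
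\end{proof}

\begin{cor}\label{thm:pointwise}
Under the assumptions of Theorem~\ref{thm:main}, an instant $t_0$ is a bifurcation instant for all the metrics with the same $2$-jet as $g$ along $\gamma$ if and only if every neighborhood of $t_0$ contains a non conjugate $s$ and an instant $t$ for which \eqref{eq:adm} fails. For an isolated conjugate instant, this happens if and only if the Maslov index jumps at $t_0$.
\end{cor}
\begin{proof}
If the condition holds, then by Theorem~\ref{thm:necessary} the bifurcation set meets every interval around $t_0$, and it is closed. Otherwise, \eqref{eq:adm} holds on an open interval $I\ni t_0$. Since $\mu$ is locally constant outside $\Ccal$, the set $\Ccal\setminus I$ is admissible, and Theorem~\ref{thm:main} applies. For the last statement, observe that \eqref{eq:adm} always holds for $t=t_0$ and $s$ close to $t_0$, by Lemma~\ref{thm:mu} and the continuity of the eigenvalues of $A$.
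\end{proof}

\subsection{Bifurcation with zero Maslov index}
Let $t_0$ be a conjugate instant of multiplicity two. In a chart of either system, completing the square gives a smooth invertible $P(t)$ with
\begin{equation}\label{eq:split}
P(t)^*A(t)P(t)=a(t)\oplus A_1(t),
\end{equation}
where $a(t)$ is a $2\times2$ matrix, $a(t_0)=0$ and $A_1(t_0)$ is invertible.

\begin{defin}
The instant $t_0$ is \emph{twisted} if, for some splitting \eqref{eq:split}, we have $\det a(t)<0$ on a punctured one-sided neighborhood of $t_0$, and a continuous determination $\theta(t)$ of the angle of the positive eigenline of $a(t)$ on this neighborhood satisfies
\[\limsup_{t\to t_0}\Vert a(t)\Vert^\epsilon\,|\theta(t)|=+\infty\quad\text{for some }\epsilon>0.\]
\end{defin}

This is a property of the Jacobi equation alone.

\begin{teo}\label{thm:twist}
Every twisted conjugate instant along a geodesic of a smooth semi-Riemannian manifold is a bifurcation instant.
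\end{teo}
\begin{proof}
In the variables $q=P(t)(u,z)$ we have $S_t=\frac12\langle a(t)u,u\rangle+\frac12\langle A_1(t)z,z\rangle+O(3)$. Near $(t_0,0)$ the equation $\nabla_zS_t=0$ has a unique solution $z=z_t(u)$, and $z_t(u)=O(2)$. Substituting it in $S_t$ we obtain a family $f_t(u)$ on $\R^2$ with Hessian $a(t)$, whose critical points correspond to those of $S_t$. By Proposition~\ref{thm:spiral}, applied in the variable $\pm(t-t_0)$, the instant $t_0$ is a bifurcation value of $f$.
\end{proof}

To see that twisted instants exist, we use the realization theorem of Piccione and Tausk.

\begin{lem}\label{thm:realize}
Let $a(t)$, $t\in[\frac14,1]$, be a smooth path of symmetric $2\times2$ matrices with $a(\frac14)$ invertible. There is a spacelike geodesic $\gamma$, in a manifold of dimension $5$ and index $2$, with no conjugate instants in $\left]0,\frac14\right]$, whose reduced system has a chart on $[\frac14,1]$ in which $P^*AP=a\oplus\Id$ for some smooth invertible $P$.
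\end{lem}
\begin{proof}
By \cite[Proposition~3.3]{PT}, a smooth curve of Lagrangian subspaces of $\R^{2N}$ on $[\frac14,1]$, with nondegenerate derivative and transversal to $L_0$ at $\frac14$, extends to a curve $\hat\xi$ on $[0,1]$ with nondegenerate derivative, with $\hat\xi(0)=L_0$, and transversal to $L_0$ on $\left]0,\frac14\right]$. By \cite[Theorem~2.8]{PT}, such a curve $\hat\xi$ is the image under a linear symplectomorphism of the curve $\xi$ of the reduced system of a spacelike geodesic; the manifold has dimension $N+1$, and its index is that of $-\hat\xi'$.

Apply this, with $N=4$, to the curve $\{x=\hat A(t)p\}$, where
\[\hat A(t)=\begin{pmatrix}a(t)+t^2\Id&t\,\Id\\ t\,\Id&\Id\end{pmatrix},\qquad
\hat A'(t)=\begin{pmatrix}a'(t)+2t\,\Id&\Id\\ \Id&0\end{pmatrix}.\]
The derivative is nondegenerate, with index and coindex equal to $2$. The quadratic form of $\hat A(t)$ is $\langle a(t)u,u\rangle+|tu+z|^2$, so $\hat A$ is smoothly congruent to $a\oplus\Id$. The symplectomorphism preserves $L_0$, hence it has the form $(x,p)\mapsto\big(Gx,(G^*)^{-1}(p-Cx)\big)$ with $C$ symmetric. In the chart defined by $C$ we have $A=G^{-1}\hat A(G^*)^{-1}$.
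\end{proof}

\begin{teo}\label{thm:example}
There is a spacelike geodesic $\gamma$, in a smooth manifold of dimension $5$ and index $2$, with the following properties:
\begin{itemize}
\item[(a)] its only conjugate instant is $\frac12$;
\item[(b)] $\iMaslov(\gamma\vert_{[0,t]})=0$ for all $t\ne\frac12$, and the empty set is admissible;
\item[(c)] $\frac12$ is a bifurcation instant for every smooth metric that has $\gamma$ as a geodesic with the same Jacobi equation.
\end{itemize}
\end{teo}
\begin{proof}
Write $s=t-\frac12$. Let $\chi_0\ge0$ be a smooth $1$-periodic function, equal to $1$ on $\Z$ and supported within distance $\frac14$ of $\Z$. Set $\rho_0(s)=\chi_0(\log_2s)\,e^{-1/s}$ for $s>0$ and $\rho_0(s)=0$ for $s\le0$; this function is smooth. Choose a smooth function $\theta$ on $U=\left]-1,1\right[\setminus\{0\}$ which vanishes for $s<0$ and which, on each interval $|\log_2s+j|\le\frac14$, $j\ge0$, is equal to a constant in $\pi\Z$ not smaller than $j\,e^{2^j}$. Let $\zeta$ be given by Lemma~\ref{thm:cutoff} for the functions $\cos2\theta$ and $\sin2\theta$. Then
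\[a=(\rho_0+\zeta)\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}
=\rho_0\begin{pmatrix}1&0\\0&-1\end{pmatrix}+\zeta\begin{pmatrix}\cos2\theta&\sin2\theta\\ \sin2\theta&-\cos2\theta\end{pmatrix}\]
extends smoothly by zero at $s=0$, and $\det a<0$ for $s\ne0$. Its positive eigenline has angle $\theta$, and $\Vert a\Vert\,\theta\ge j$ at $s=2^{-j}$, $j\ge1$.

Let $\gamma$ be given by Lemma~\ref{thm:realize}. Then (a) holds. By Lemma~\ref{thm:mu}, $\mu(t)=0$ for $t\ne\frac12$, while $\mu(\frac12)=-1$ and $\mul(\frac12)=2$; this gives (b). The instant $\frac12$ is twisted, so (c) follows from Theorem~\ref{thm:twist}.
\end{proof}

\begin{example}
Theorem~\ref{thm:necessary} also detects bifurcation that the Maslov index at the non conjugate instants does not see. In Lemma~\ref{thm:realize} take $a=\diag(a_1,a_2)$, where $a_1\ge0$ vanishes exactly on $[\frac12,\frac34]$, and $a_2$ is positive outside this interval and negative at $\frac58$. The Maslov index is zero at all the non conjugate instants, but $\mu=1$ near $\frac58$. So there is a bifurcation instant on each side of $\frac58$.
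\end{example}

%%%%%%%%%%%%%%%%
\section{Final remarks}

\subsection{Spectral flow and smooth functionals}
The path $a$ in the proof of Theorem~\ref{thm:example} is smooth, it has an isolated singular instant, and its spectral flow is zero. By \cite{AF} it is the path of Hessians of a family of $C^2$ functions without bifurcation. By Proposition~\ref{thm:spiral}, every smooth family with these Hessians bifurcates. So the spectral flow, which is a complete invariant in the class $C^2$, is not complete in the class $C^\infty$.

\subsection{Sharpness of the assumptions}
Theorem~\ref{thm:example} shows that tameness cannot be dropped from Theorem~\ref{thm:main}. Conversely, by Theorem~\ref{thm:main}, a non lightlike geodesic with the properties of that example cannot exist in dimension less than five, in a Lorentzian manifold, or in a real-analytic manifold.

\subsection{Cases that are not covered}
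Theorems~\ref{thm:necessary} and \ref{thm:twist} hold for all geodesics, but we have not proved Theorem~\ref{thm:main} for lightlike geodesics when both the index and the coindex of $g$ are at least two. The metric $\tilde g$ that we construct is smooth, and it need not be analytic when $g$ is. For geodesics that are not tame, we do not know whether admissibility and twisting account for all the restrictions that the Jacobi equation imposes on the bifurcation set.

\end{document}
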